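\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{abstract}
We prove that a system of finite or real spins with quadratic interaction satisfies the approximate Shearer inequality with constant $3/2$ whenever the operator norm of the interaction is small compared with the inverse sub-Gaussian constant of its one-site marginals. Nothing is assumed about tilts, pinnings, signs or degrees, and for every marginal the condition is optimal up to a universal factor. For $q$ colors with uniform marginals the norm may be as large as $c\log q$, whereas the known spectral conditions stop at a constant. This gives optimal mixing bounds for arbitrary block dynamics in that range, and shows that the threshold for dimension-free entropy factorization in the Potts spin glass has order $\log q$. The proof uses the fact that an extremizer of a hypercontractive inequality defines a measure which is itself hypercontractive.
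\end{abstract}

\title[A spectral condition of optimal order]{A spectral condition of optimal order\\ for entropy factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\mu$ be the Potts model with $q$ colors and an arbitrary real symmetric matrix of couplings,
\begin{equation}\label{eq:potts}
\mu(\sigma)\propto\exp\Big(\sum_{i,j=1}^n\beta_{ij}\ind_{\sigma_i=\sigma_j}\Big),\qquad \sigma\in[q]^n .
\end{equation}
We ask how large the operator norm of $(\beta_{ij})$ can be if $\mu$ is to satisfy the entropy inequalities of a product measure, up to a constant independent of $n$. The inequality we have in mind is the approximate Shearer inequality of \cite{CP,BCCPSV}. It controls all block dynamics at once, and in particular gives $O(n\log n)$ mixing for the Glauber dynamics.

For $q=2$ the answer is the spectral condition, which asks that the eigenvalues lie in an interval of length less than one. It was developed by Bauerschmidt and Bodineau \cite{BB}, Eldan, Koehler and Zeitouni \cite{EKZ}, Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}, and Chen and Eldan \cite{CE}. Caputo, Chen and Parisi \cite{CCP} proved that the same condition implies the approximate Shearer inequality for every $q$. They also pointed out that it misses part of the high temperature region when $q$ is large. Indeed, the mean field Potts model mixes rapidly up to a norm of order $\log q$ \cite{CDLLPS}.

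This gap is built into the method. The arguments above bound a covariance matrix under \emph{all} external fields, so their conclusions hold under all external fields. A strong field leaves only two colors, and a criterion of this kind can therefore never improve on the case $q=2$. For the same reason it cannot exploit a large magnetization, and it says nothing about unbounded spins whose tilts have unbounded variance. Spectral independence, which implies the approximate Shearer inequality without degree restrictions by the work of Guo and Pan \cite{GP}, is likewise a hypothesis about all pinnings.

Several results go further by using more structure. For the ferromagnetic Potts model, see \cite{BGP} for graphs of bounded degree and \cite{BGPZ} for random regular graphs and lattices. Covariance bounds under typical fields lead to weak Poincar\'e inequalities for spin glasses \cite{DLSS}. Ising models in a strong field mix in polynomial time if suitable principal submatrices of the interaction have small norm \cite{BER}; see also \cite{PS}. For an arbitrary matrix, Genovese, Mikulincer and Piana \cite{GMP} obtain log-Sobolev inequalities in fields of order $\log n$.

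Our main result is a dimension-free criterion for arbitrary matrices which involves only the operator norm and the one-site marginals of $\mu$ itself. If every indicator $\ind_{\sigma_i=a}$ has variance at most $v$, then a norm up to $c\log(1/v)$ implies the approximate Shearer inequality with constant $3/2$. Conversely, for every prescribed marginal, a norm above $4\log(1/v)$ allows the constant to diverge. Thus the answer to the question about \eqref{eq:potts} has order $\log q$. The same order is correct for the Potts spin glass, for which \cite{CCP} covers $\beta<1/4$. The theorem extends to real and vector valued spins. For real spins it asks only that the marginals be sub-Gaussian, with no convexity at infinity. We do not determine the best value of the universal constant $c$.

The proof uses the Gaussian variable $\xi$ of \cite{BB}, which is also the terminal state of the stochastic localization in \cite{CE,CCP}. Given $\xi$ the spins are independent. Most of them are then nearly insensitive to a perturbation, but a small positive density of them are not, and a test function might depend on just those. To exclude this we study a maximizer in the hypercontractive inequality between the spins and $\xi$. The joint law tilted by the maximizer is hypercontractive, so the gradient of the maximizer cannot concentrate on rare events. The Euler--Lagrange equations then force this gradient to vanish. The use of extremizers for such inequalities goes back to Rothaus \cite{Rot}, and the inheritance property is in the spirit of the envelope arguments of information theory \cite{AGKN,GN}. The argument is closed by turning on the interaction at fixed marginals, as in Plefka's expansion \cite{Ple}.

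\section{Setting and main results}

\subsection{Spin system}
We use the setting of \cite{CCP}. A spin system on $[q]^n$, $q\ge2$, is a probability measure
\begin{equation}\label{eq:spin}
\mu(\sigma)\propto\exp\Big(\sum_{i,j=1}^n\varphi_{ij}(\sigma_i,\sigma_j)+\sum_{i=1}^n\psi_i(\sigma_i)\Big),
\end{equation}
with real valued potentials such that $\varphi_{ij}(a,b)=\varphi_{ji}(b,a)$. Its interaction matrix is the symmetric $qn\times qn$ matrix $\Gamma(i,a;j,b)=\varphi_{ij}(a,b)$. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, $|\cdot|$ for the Euclidean norm, $\mu[f]$ for an expectation, and $H(\cdot\,|\,\cdot)$ for relative entropy.

\subsection{Entropy factorizations and block dynamics}
For $f\ge0$ let $\Ent f=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $\Ent_Af$ be the same quantity for the conditional law given the spins outside $A\subset[n]$. For a probability vector $\alpha=(\alpha_A)_{A\subset[n]}$ put $\gamma(\alpha)=\min_i\sum_{A\ni i}\alpha_A$.

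\begin{definition}
The measure $\mu$ satisfies the \emph{approximate Shearer inequality} with constant $C$ if, for all $\alpha$ and all $f\ge0$,
\begin{equation}\label{eq:shearer}
\gamma(\alpha)\Ent f\le C\sum_{A\subset[n]}\alpha_A\,\mu[\Ent_Af].
\end{equation}
We write $C_*(\mu)$ for the best constant when $\alpha$ is uniform on singletons.
\end{definition}

We use three standard facts, for which see \cite{Cap,CCP}. Product measures satisfy \eqref{eq:shearer} with $C=1$. Linearization gives
\begin{equation}\label{eq:var}
\Var f\le C_*(\mu)\sum_i\mu[\Var_if],
\end{equation}
where $\Var_i$ is the variance given all spins but the $i$-th. Finally, consider the $\alpha$-Gibbs sampler, which resamples the block $A$ with probability $\alpha_A$. Under \eqref{eq:shearer} each step contracts relative entropy by the factor $1-\gamma(\alpha)/C$, so that
\begin{equation}\label{eq:mix}
T_{\rm mix}\le\Big\lceil\frac{C}{\gamma(\alpha)}\log\Big(8\log\frac1{\min_\sigma\mu(\sigma)}\Big)\Big\rceil .
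\end{equation}

\subsection{Main results}
For a probability $p$ on $[q]$ put $v(p)=\max_ap(a)(1-p(a))$. Let $v(\mu)$ be the maximum of this quantity over the one-site marginals of $\mu$. Note that $v(\mu)\le1/4$.

\begin{theorem}\label{th:main}
There is a universal constant $c>0$ such that every spin system \eqref{eq:spin} with
\[
\|\Gamma\|\le c\log\frac1{v(\mu)}
\]
satisfies the approximate Shearer inequality with constant $3/2$.
\end{theorem}

For every marginal, only the value of $c$ can be improved.

\begin{theorem}\label{th:opt}
Let $p$ be a probability on $[q]$ with full support and let $\lambda>4\log(1/v(p))$. There is $c'>0$ such that for every $n$ some spin system \eqref{eq:spin} has all its one-site marginals equal to $p$, has $\|\Gamma\|=\lambda$, and satisfies $C_*(\mu)\ge c'n$.
\end{theorem}

The hypothesis of Theorem \ref{th:main} is explicit whenever the marginals are known by symmetry. In the next three corollaries $c$ is the constant of that theorem.

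\begin{corollary}\label{cor:potts}
Suppose that $\psi_i\equiv0$ and that the pair potentials are invariant under a transitive group of permutations of the colors, as in \eqref{eq:potts}. If $\|\Gamma\|\le c\log q$, then the approximate Shearer inequality holds with constant $3/2$, and every $\alpha$-Gibbs sampler has mixing time $\gamma(\alpha)^{-1}\times O(\log(n\log q))$.
\end{corollary}
\begin{proof}
The marginals are uniform, so $v(\mu)\le1/q$. The exponent in \eqref{eq:spin} is at most $n\|\Gamma\|$ in absolute value. Hence $\log(1/\mu(\sigma))\le n(\log q+2\|\Gamma\|)$, and \eqref{eq:mix} applies.
\end{proof}

For \eqref{eq:potts} one has $\|\Gamma\|=\|(\beta_{ij})\|$. For example, the Potts model on a graph of maximum degree $\Delta$ is covered for $|\beta|\le c\Delta^{-1}\log q$, with a Shearer constant that depends neither on $\Delta$ nor on $q$.

The Potts spin glass is \eqref{eq:potts} with $\beta_{ij}=\beta g_{ij}/\sqrt n$, where $\beta\ge0$, the matrix $g$ is symmetric, and $(g_{ij})_{i\le j}$ are independent standard normal variables.

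\begin{corollary}\label{cor:glass}
For the Potts spin glass the following hold with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item If $\beta\le\frac c3\log q$, the approximate Shearer inequality holds with constant $3/2$.
\item If $q\ge1000$ and $\beta>4\log q$, then $C_*(\mu)\ge n/(2q)$.
\end{enumerate}
\end{corollary}

Part (1) follows from Corollary \ref{cor:potts}, because $\|g\|\le3\sqrt n$ with high probability. Part (2) comes from the color symmetry breaking found by Mourrat \cite{Mou}. We prove it in Section \ref{sec:lower}.

For two colors, Theorem \ref{th:main} applies at every temperature to models that are sufficiently magnetized.

\begin{corollary}\label{cor:ising}
The Ising model $\mu(s)\propto\exp(\frac12\scalar{s}{Js}+\scalar hs)$ on $\{\pm1\}^n$ satisfies the approximate Shearer inequality with constant $3/2$ if $1-\mu[s_i]^2\le4e^{-\|J\|/c}$ for all $i$.
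\end{corollary}
\begin{proof}
Here $\|\Gamma\|=\|J\|$ and $v(\mu)=\max_i(1-\mu[s_i]^2)/4$.
\end{proof}

\begin{remark}
It would not be enough to assume that the local fields are large at some reference configuration. Fix $h>0$. Take $k$ spins $s_j$, each with $M$ leaves $\tau_{jl}$, and the exponent
\[
\frac1k\Big(\sum_js_j\Big)^2+h\sum_js_j+\sum_{j,l}\Big(h\tau_{jl}-\frac g2\,s_j(1-\tau_{jl})\Big),\qquad 0\le g\le M^{-1/2}.
\]
Then $\|J\|\le3$, and at the all plus configuration every local field is at least $h$. Summing out the leaves gives $s_j$ the field $h+\frac M2\log\frac{1+e^{-2h-g}}{1+e^{-2h+g}}$. If $M$ is large, depending only on $h$, this vanishes for some admissible $g$. The $s_j$ then form a low temperature Curie--Weiss model in zero field, and \eqref{eq:var} with $f=\sum_js_j$ shows that $C_*(\mu)$ is at least of order $k$.
\end{remark}

\subsection{Generalizations to vector valued and unbounded spins}
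Now let $x=(x_1,\dots,x_n)$ with $x_i\in\bbR^{d_i}$, and consider a probability measure
\begin{equation}\label{eq:gen}
\mu(dx)\propto\exp\big(\tfrac12\scalar x{Jx}\big)\prod_{i=1}^n\nu_i(dx_i).
\end{equation}
Here $J$ is a symmetric matrix and the $\nu_i$ are arbitrary $\sigma$-finite Borel measures for which the normalization is finite. The system \eqref{eq:spin} is the case where $x_i$ is the basis vector $e_{\sigma_i}\in\bbR^q$ and $J=2\Gamma$. We write $\bar p$ for the mean of a probability $p$ on $\bbR^d$, and $a$ for the integration variable.

\begin{definition}
For $\kappa>0$, a probability $p$ on $\bbR^d$ is \emph{$\kappa$-regular} if
\[
\|\Cov(p)\|_{\HS}\;p\big[e^{|a-\bar p|^2/\kappa}\big]\le\kappa .
\]
\end{definition}

\begin{theorem}\label{th:gen}
There is a universal constant $c_0>0$ with the following property. Suppose that the $i$-th marginal of \eqref{eq:gen} is $\kappa_i$-regular for each $i$, and let $D$ be the matrix that multiplies $x_i$ by $\sqrt{\kappa_i}$. If $\|DJD\|\le c_0$, then $\mu$ satisfies the approximate Shearer inequality with constant $3/2$. Moreover, for all vectors $u$,
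\begin{equation}\label{eq:subg}
\mu\big[e^{\scalar u{x-\mu[x]}}\big]\le\exp\Big(c_0^{-1}\sum_i\kappa_i|u_i|^2\Big).
\end{equation}
\end{theorem}

The sub-Gaussian constant $\sigma^2(p)$ is the least number such that $p[e^{\scalar u{a-\bar p}}]\le e^{\sigma^2(p)|u|^2/2}$ for all $u$. By the variational formula for relative entropy,
\begin{equation}\label{eq:sigma}
\sigma^2(p)=\sup_{m\ne p}\frac{|\bar m-\bar p|^2}{2H(m|p)} .
\end{equation}
On the real line $\Var(p)\le\sigma^2(p)$ and $p[e^{(a-\bar p)^2/4\sigma^2(p)}]\le\sqrt2$, so $p$ is $4\sigma^2(p)$-regular. For real spins with marginal $p$, Theorem \ref{th:gen} therefore allows $\|J\|\le c_0/(4\sigma^2(p))$. This has the right order.

\begin{theorem}\label{th:optgen}
Let $p$ be a finitely supported probability on $\bbR^d$ and let $W\sigma^2(p)>1$. There is $c'>0$ such that for every $n$ some system \eqref{eq:gen} has all its one-site marginals equal to $p$, has $\|J\|=W$, and satisfies $C_*(\mu)\ge c'n$.
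\end{theorem}

For symmetric real spins the hypothesis can be placed on the measures $\nu_i$.

\begin{corollary}\label{cor:even}
There is a universal constant $c_1>0$ with the following property. If the $\nu_i$ are even probability measures on $\bbR$ with $\nu_i[e^{a^2}]\le2$, and $\|J\|\le c_1$, then \eqref{eq:gen} satisfies the approximate Shearer inequality with constant $3/2$.
\end{corollary}
\begin{proof}
Take $c_1=\min\{c_0/12,1/3\}$. By Theorem \ref{th:gen} it suffices to show that each marginal $p_i$ is $12$-regular, which we do by induction on $n$. Let $\mu'$ be the system with site $i$ removed. The density of $p_i$ with respect to $\nu_i$ is proportional to
\[
e^{J_{ii}a^2/2}\,\mu'\big[e^{a\sum_{j\ne i}J_{ij}x_j}\big].
\]
The last factor is at least $1$, since $\mu'$ is even. It is at most $e^{12c_1^2a^2/c_0}\le e^{c_1a^2}$ by \eqref{eq:subg} and the induction hypothesis. The whole expression thus lies between $e^{-c_1a^2/2}$ and $e^{a^2/2}$. As $\nu_i[a^2]\le\log2$, Jensen's inequality gives $p_i[e^{a^2/2}]\le2e^{c_1/2}\le4$, and then $\Var(p_i)\le2\log4<3$. Since $p_i$ is even, it is $12$-regular.
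\end{proof}

If the support of $\nu_i$ has arbitrarily long gaps, its tilts have unbounded variance, and criteria based on all tilts give nothing at any temperature. Corollary \ref{cor:even} allows this.

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:gen}}
Throughout this section $\e>0$ is a small universal constant. The letter $C$ denotes universal constants that do not depend on $\e$ and may change from line to line.

\subsection{Reduction to hypercontractivity}
Consider a system \eqref{eq:gen} with $J\succeq0$. Let $P$ be the joint law of
\[
x\sim\mu,\qquad\xi=\sqrt J\,x+Z,
\]
where $Z$ is an independent standard Gaussian vector, and let $\rho$ be the law of $\xi$. Put $y=\sqrt J\,\xi$. The density of $P$ with respect to $d\xi\prod_i\nu_i(dx_i)$ is proportional to $e^{\scalar yx-|\xi|^2/2}$. Hence the spins are independent given $\xi$, and $x_i$ has the law
\[
m_{i,y_i}(da)\propto e^{\scalar{y_i}a}\nu_i(da).
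\]
Let $N\ge1$ be the best constant in
\begin{equation}\label{eq:HC}
P[f(x)F(\xi)]\le N\,\|f\|_{L^{4/3}(\mu)}\|F\|_{L^{4/3}(\rho)},\qquad f,F\ge0 .
\end{equation}
By duality, $N$ is the norm from $L^{4/3}$ to $L^4$ of each of the conditional expectations $P[\,\cdot\,|\xi]$ and $P[\,\cdot\,|x]$. We need the well known entropic form of \eqref{eq:HC}; see \cite{CCE,LCCV}. If $Q\ll P$ has marginals $Q_x$ and $Q_\xi$, then
\begin{equation}\label{eq:HCent}
\tfrac34\big(H(Q_x|\mu)+H(Q_\xi|\rho)\big)\le H(Q|P)+\log N .
\end{equation}
To see this, apply $Q[\log(fF)]\le H(Q|P)+\log P[fF]$ with $f=(dQ_x/d\mu)^{3/4}$ and $F=(dQ_\xi/d\rho)^{3/4}$.

\begin{lemma}\label{lem:shearer}
If $N=1$, then $\mu$ satisfies the approximate Shearer inequality with constant $3/2$.
\end{lemma}
\begin{proof}
Let $\mu[f]=1$ and take $Q=f(x)P$. Then $H(Q|P)=H(Q_x|\mu)=\Ent f$, so \eqref{eq:HCent} gives $H(Q_\xi|\rho)\le\frac13\Ent f$. By the chain rule, $\Ent f\le\frac32P[\Ent(f\,|\,\xi)]$. Shearer's inequality for the product measure $P(\cdot\,|\,\xi)$ gives
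\[
\gamma(\alpha)P[\Ent(f\,|\,\xi)]\le\sum_A\alpha_AP[\Ent(f\,|\,\xi,x_{A^c})]\le\sum_A\alpha_A\,\mu[\Ent_Af].
\]
The last step holds because further conditioning decreases the expected entropy.
\end{proof}

Let $p_i$ be the $i$-th marginal of $\mu$ and put $\ell_i=\log p_i[e^{|a|^2}]$. We call the system \emph{normalized} if all the $\nu_i$ have finite support and
\begin{equation}\label{eq:norm}
0\preceq J\preceq\e\,\Id,\qquad\bar p_i=0,\qquad\|\Cov(p_i)\|_{\HS}\le e^{-\ell_i}\quad\text{for all }i .
\end{equation}
The theorems will follow from the next statement.

\begin{proposition}\label{prop:HC}
If $\e$ is small enough, every normalized system has $N=1$.
\end{proposition}

Until Section \ref{sec:end} all systems are normalized.

\subsection{An a priori log-Sobolev inequality}
Let $\varrho$ be the maximal correlation of $x$ and $\xi$, that is, the norm of $P[\,\cdot\,|x]$ on centered functions in $L^2(\rho)$.

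\begin{lemma}\label{lem:LSI}
If $N=1$, then $\varrho\le1/3$. If $\log N\le1/8$ and $\varrho\le1/2$, then for all smooth $\phi$
\begin{equation}\label{eq:LSI}
\Ent_\rho(\phi^2)\le6\,\rho[|\nabla\phi|^2].
\end{equation}
\end{lemma}
\begin{proof}
Suppose $N=1$, and let $g(x)$ and $G(\xi)$ be bounded and centered. Expanding \eqref{eq:HC} for $f=1+sg$ and $F=1+sG$ to second order in $s$ gives $P[gG]\le\frac16(\mu[g^2]+\rho[G^2])$. This is the first claim.

For the second, write $\mathcal E=\rho[|\nabla\phi|^2]$. Let $\rho[\phi^2]=1$ and $Q=\phi^2(\xi)P$. The chain rule, the Gaussian log-Sobolev inequality for $\xi$ given $x$, and \eqref{eq:HCent} give
\[
\Ent_\rho(\phi^2)\le2\mathcal E+H(Q_x|\mu)\le2\mathcal E+\tfrac13\Ent_\rho(\phi^2)+\tfrac43\log N .
\]
By homogeneity, $\Ent_\rho(\phi^2)\le3\mathcal E+\frac14\rho[\phi^2]$ for all $\phi$. In the same way, the Gaussian Poincar\'e inequality gives $\Var_\rho\phi\le\mathcal E+\varrho^2\Var_\rho\phi$, so $\Var_\rho\phi\le\frac43\mathcal E$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_\rho(\phi^2)\le\Ent_\rho((\phi-\rho[\phi])^2)+2\Var_\rho\phi$. The right side is at most $3\mathcal E+\frac94\cdot\frac43\mathcal E=6\mathcal E$.
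\end{proof}

We use two standard consequences of \eqref{eq:LSI}; see \cite{BGL,OV}. Since $\rho$ is centered, Herbst's argument gives
\begin{equation}\label{eq:herbst}
\rho[e^{\scalar u\xi}]\le e^{3|u|^2/2}.
\end{equation}
By the Otto--Villani theorem, the quadratic transport distance satisfies
\begin{equation}\label{eq:T2}
W_2(\rho',\rho)^2\le6H(\rho'|\rho)\le9\,\rho'\Big[\Big|\nabla\log\frac{d\rho'}{d\rho}\Big|^2\Big],
\end{equation}
where the second inequality is for smooth positive densities.

\subsection{Covariance estimate for typical fields}
For a finitely supported probability $m$ on $\bbR^d$ define
\[
M(m)=m[aa^{\mathsf T}],\qquad B(m)=\|M(m)\|_{\HS}^{1/2}\;m\big[e^{|a|^2}\big]^{1/16}.
\]
The quantity $B(m)$ will bound the response of $m$ to a perturbation. It can be very large for some fields, but it is bounded on average.

\begin{lemma}\label{lem:typical}
If \eqref{eq:LSI} holds and $\e$ is small enough, then $\rho[B(m_{i,y_i})^2]\le C$ for every $i$.
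\end{lemma}
\begin{proof}
We drop the index $i$ and write $\bbE$ for expectation under $\rho$. We may assume $\ell>0$, since otherwise $B=0$. The field $y=y_i$ is a centered, linear, $\sqrt\e$-Lipschitz function of $\xi$, and $\bbE m_y=p$. The function $\Psi(y)=\log\nu[e^{\scalar ya}]$ is convex with gradient $\bar m_y$, so $\bbE|\nabla\Psi(y)|^2\le p[|a|^2]\le\ell$.

Let $\mathcal B$ be the event $\{\Psi(y)<\bbE\Psi(y)-\ell/16\}$. If it has positive probability, couple $\xi\sim\rho$ optimally with $\xi'\sim\rho(\cdot\,|\,\mathcal B)$, and let $y'$ be the field of $\xi'$. Convexity and \eqref{eq:T2} give
\[
\frac\ell{16}\le\bbE[\Psi(y)-\Psi(y')]\le\bbE\scalar{\nabla\Psi(y)}{y-y'}\le\Big(6\e\ell\log\frac1{\rho(\mathcal B)}\Big)^{1/2}.
\]
Thus $\rho(\mathcal B)\le e^{-4\ell}$ for small $\e$. Also $\|M(m_y)\|_{\HS}\le m_y[|a|^2]$, so that $\bbE\|M(m_y)\|_{\HS}^4\le p[|a|^8]\le24e^\ell$. By Cauchy--Schwarz,
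\[
\bbE\big[\|M(m_y)\|_{\HS}^2\ind_{\mathcal B}\big]\le5e^{-3\ell/2}.
\]

Next, Jensen's inequality and $\bbE y=0$ give $p(a)=\bbE m_y(a)\ge\nu(a)e^{-\bbE\Psi(y)}$. Outside $\mathcal B$ we therefore have $m_y(a)\le e^{\ell/16}p(a)e^{\scalar ya}$. Note that $\|M(m)\|_{\HS}^2=\sum_{a,b}m(a)m(b)\scalar ab^2$. Using \eqref{eq:herbst}, then Cauchy--Schwarz, and then \eqref{eq:norm},
\begin{align*}
\bbE\big[\|M(m_y)\|_{\HS}^2\ind_{\mathcal B^c}\big]
&\le e^{\ell/8}\sum_{a,b}p(a)p(b)\scalar ab^2e^{3\e(|a|^2+|b|^2)}\\
&\le e^{\ell/8}\,\|\Cov(p)\|_{\HS}\;p\big[|a|^2e^{6\e|a|^2}\big]\le Ce^{-3\ell/4}.
\end{align*}
In the last step we used $p[|a|^2e^{6\e|a|^2}]\le Cp[e^{|a|^2/8}]\le Ce^{\ell/8}$. Finally,
\[
\bbE B(m_y)^2\le\big(\bbE\|M(m_y)\|_{\HS}^2\big)^{1/2}\big(\bbE\,m_y[e^{|a|^2}]^{1/4}\big)^{1/2}\le Ce^{-3\ell/8}e^{\ell/8}\le C.\qedhere
\]
\end{proof}

\subsection{A single-site estimate}
The next lemma is deterministic. The point is that $B(m_0)$ multiplies only the term in $\omega$, and not the term in $\delta$.

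\begin{lemma}\label{lem:site}
Let $m_0$ be a probability on $\bbR^d$ with finite support, and let $\delta\in\bbR^d$. Let $g>0$ and $\omega\ge0$ be functions on the support such that, for all $a,b$,
\begin{align}
\log\frac{g(a)}{g(b)}&\le3|a-b|\,\omega(a)+2\e|a-b|^2,\label{eq:reg1}\\
1-\frac{g(b)}{g(a)}&\le2|a-b|\,e^{\e|a-b|^2}\big(\omega(a)+\omega(b)\big).\label{eq:reg2}
\end{align}
Define probabilities $m(a)\propto m_0(a)e^{\scalar\delta a}$ and $\pi(a)\propto m(a)g(a)$. If $\e$ is small enough, then
\[
|\bar\pi-\bar m|^2\le C|\delta|^2+C\big(1+B(m_0)\big)\,\pi[\omega^2].
\]
\end{lemma}
\begin{proof}
Define $R,X\ge0$ by $R^2=\log m_0[e^{|a|^2}]$ and $X^2=\pi[|a|^2]$. Note that $m_0[|a|^2]\le R^2$. Put $h(a)=\log g(a)+\scalar\delta a$. Jensen's inequality gives $H(\pi|m_0)\le\pi[h]-m_0[h]$. We bound the right side by integrating \eqref{eq:reg1} against $\pi(a)m_0(b)$. With the entropy inequality this gives
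\[
X^2\le R^2+H(\pi|m_0)\le R^2+\big(|\delta|+3\pi[\omega^2]^{1/2}\big)(X+R)+2\e(X+R)^2 .
\]
The same computation applies to $m$, with $g=1$ and $\omega=0$. For $\e\le1/8$ it follows that
\begin{equation}\label{eq:moments}
\pi[|a|^2]\le C\big(R^2+|\delta|^2+\pi[\omega^2]\big),\qquad m[|a|^2]\le C\big(R^2+|\delta|^2\big).
\end{equation}

Let $\theta\in(0,1/8]$ be a universal constant, to be chosen below, and suppose that $\e\le\theta$. Until $\theta$ is chosen, the constants $C$ do not depend on it. If $|\delta|\ge\theta R$, then \eqref{eq:moments} gives $|\bar\pi-\bar m|^2\le C\theta^{-2}|\delta|^2+C\pi[\omega^2]$, which is enough.

Assume now that $|\delta|<\theta R$. Put $s(a)=|a|+R$ and $T=T(a,b)=|a|^2+|b|^2+R^2$. By \eqref{eq:moments} and Jensen's inequality,
\begin{equation}\label{eq:mbounds}
\sum_bm(b)|a-b|^2\le Cs(a)^2,\qquad m(a)\le m_0(a)e^{\scalar\delta{a-\bar m_0}}\le m_0(a)e^{\theta s(a)^2}.
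\end{equation}
We have $\bar\pi-\bar m=\sum_{a,b}\pi(a)m(b)(a-b)$ and $\pi(b)m(a)=\pi(a)m(b)g(b)/g(a)$. Pairing $(a,b)$ with $(b,a)$ gives
\[
\bar\pi-\bar m=\sum_{a,b:\ g(a)>g(b)}\pi(a)m(b)\Big(1-\frac{g(b)}{g(a)}\Big)(a-b)=V_1+V_2,
\]
where $V_1$ collects the terms with $\omega(a)>\theta s(a)$. The first bound in \eqref{eq:mbounds} gives $|V_1|\le C\theta^{-1}\pi[\omega]$.

Consider a term of $V_2$, so that $\omega(a)\le\theta s(a)$. By \eqref{eq:reg1}, Jensen's inequality and \eqref{eq:mbounds},
\[
\frac{g(a)}{g(b)}\le e^{C\theta T},\qquad\frac{\pi(a)}{m(a)}=\frac{g(a)}{m[g]}\le\exp\Big(\sum_{b'}m(b')\log\frac{g(a)}{g(b')}\Big)\le e^{C\theta s(a)^2}.
\]
The first inequality gives $\pi(a)m(b)\le e^{C\theta T}\pi(b)m(a)$. The second, with \eqref{eq:mbounds}, gives $\pi(a)m(b)\le e^{C\theta T}m_0(a)m_0(b)$. Hence $\pi(a)m(b)(\omega(a)+\omega(b))$ is at most
\[
e^{C\theta T}\sqrt{m_0(a)m_0(b)}\,\Big(\sqrt{\pi(a)m(b)}\,\omega(a)+\sqrt{\pi(b)m(a)}\,\omega(b)\Big).
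\]
Let $u$ be a unit vector. By \eqref{eq:reg2} and two applications of Cauchy--Schwarz, there is a universal $C_1$ such that
\begin{align*}
\scalar u{V_2}^2&\le16\,\pi[\omega^2]\sum_{a,b}m_0(a)m_0(b)\scalar u{a-b}^2|a-b|^2e^{C_1\theta T}\\
&\le16\,\pi[\omega^2]\,\big(2\|M(m_0)\|_{\HS}\big)^{1/2}\Big(\sum_{a,b}m_0(a)m_0(b)|a-b|^6e^{2C_1\theta T}\Big)^{1/2}.
\end{align*}
Now fix $\theta$ so that $2C_1\theta\le1/48$. Since $|a-b|^6\le Ce^{T/48}$ and $m_0[e^{|a|^2/24}]\le e^{R^2/24}$, the last sum is at most $Ce^{R^2/8}$. Therefore $|V_2|^2\le CB(m_0)\pi[\omega^2]$, which completes the proof.
\end{proof}

\subsection{Extremal functions}
The following lemma is the central step.

\begin{lemma}\label{lem:extremal}
If \eqref{eq:LSI} holds and $\e$ is small enough, then $N=1$.
\end{lemma}
\begin{proof}
Write $Kf(\xi)=P[f\,|\,\xi]$. Since $x$ takes finitely many values, there is $f\ge0$ with $\|f\|_{4/3}=1$ and $\|Kf\|_4=N$. The function $Kf$ is positive and smooth, and it is bounded together with its gradient. Set
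\[
F=(Kf/N)^3,\qquad\Phi(x)=P[F\,|\,x]=\bbE F(\sqrt J\,x+Z).
\]
Then $\|F\|_{4/3}=1$ and $\mu[f\Phi]=P[fF]=N$, while $\|\Phi\|_4\le N$. This is a case of equality in H\"older's inequality, so
\begin{equation}\label{eq:EL}
f=(\Phi/N)^3>0 .
\end{equation}

\emph{Step 1: the tilted law is hypercontractive.}
Let $Q=N^{-1}f(x)F(\xi)P$. This is a probability measure, with marginals $Q_x=f^{4/3}\mu$ and $Q_\xi=F^{4/3}\rho$. For nonnegative functions $g(x)$ and $G(\xi)$, apply \eqref{eq:HC} to $fg$ and $FG$. The result is
\[
Q[gG]\le\|g\|_{L^{4/3}(Q)}\|G\|_{L^{4/3}(Q)},
\]
whatever the value of $N$. By duality,
\begin{equation}\label{eq:inherit}
\big\|Q[G\,|\,x]\big\|_{L^4(Q)}\le\|G\|_{L^{4/3}(Q)}\le\|G\|_{L^2(Q)} .
\end{equation}
Define the vector fields $r(\xi)=Q[x\,|\,\xi]-P[x\,|\,\xi]$ and $w=3Jr$, and put $\omega_i(x)=Q[\,|w_i|\;|\,x]$. Differentiating $Kf$ gives
\begin{equation}\label{eq:grad}
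\nabla\log F=3\nabla\log Kf=3\sqrt J\,r .
\end{equation}
By \eqref{eq:inherit},
\begin{equation}\label{eq:omega}
\sum_i\|\omega_i\|_{L^4(Q)}^2\le Q[|w|^2]\le9\e^2Q[|r|^2].
\end{equation}

\emph{Step 2: regularity of $f$.}
Let $x$ and $x'$ differ only at site $i$, with $x_i=a$ and $x'_i=b$. Put $z=\sqrt J(x'-x)$. Then $|z|^2\le\e|a-b|^2$, and $\scalar z{\nabla\log F}=\scalar{b-a}{w_i}$ by \eqref{eq:grad}. With $Z=\xi-\sqrt J\,x$, a Gaussian shift gives
\[
\Phi(x')/\Phi(x)=Q\big[e^{\scalar zZ-|z|^2/2}\,\big|\,x\big],
\]
and Gaussian integration by parts gives $Q[Z\,|\,x]=Q[\nabla\log F\,|\,x]$. By Jensen's inequality,
\begin{equation}\label{eq:Phi1}
\log\frac{\Phi(x)}{\Phi(x')}\le|a-b|\,\omega_i(x)+\frac\e2|a-b|^2 .
\end{equation}
For $t\in[0,1]$ let $\gamma_t$ be the density of $\sqrt J\,x+tz+Z$ with $Z$ standard Gaussian. Then
\[
\gamma_t=e^{t(1-t)|z|^2/2}\gamma_0^{1-t}\gamma_1^t\le e^{|z|^2/8}\big((1-t)\gamma_0+t\gamma_1\big).
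\]
Integrating the derivative of $t\mapsto\int F\gamma_t\,d\xi$, we get
\begin{equation}\label{eq:Phi2}
\begin{split}
|\Phi(x)-\Phi(x')|&\le|a-b|\int_0^1\!\!\int F\,|w_i|\,\gamma_t\,d\xi\,dt\\
&\le\tfrac12|a-b|\,e^{\e|a-b|^2/8}\big(\Phi(x)\omega_i(x)+\Phi(x')\omega_i(x')\big).
\end{split}
\end{equation}
Freeze the spins outside $i$ and regard $f$ and $\omega_i$ as functions $g$ and $\omega$ of $x_i$. Then \eqref{eq:reg1} follows from \eqref{eq:EL} and \eqref{eq:Phi1}. Condition \eqref{eq:reg2} is trivial if $\Phi(x')\ge\Phi(x)$. Otherwise it follows from \eqref{eq:EL}, \eqref{eq:Phi2} and the inequality $1-t^3\le3(1-t)$ for $t\in[0,1]$.

\emph{Step 3: comparison with a typical field.}
We have $\nabla\log(dQ_\xi/d\rho)=4\sqrt J\,r$. By \eqref{eq:T2} there is a coupling of $\xi\sim Q_\xi$ and $\xi'\sim\rho$ with $\bbE|\xi-\xi'|^2\le144\e Q[|r|^2]$. Given $(\xi,\xi')$, sample $x$ from $Q(\cdot\,|\,\xi)$, so that $(x,\xi)\sim Q$. Put $y=\sqrt J\,\xi$, $y'=\sqrt J\,\xi'$ and $\delta=y-y'$. Then
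\begin{equation}\label{eq:delta}
\sum_i\bbE|\delta_i|^2\le144\e^2Q[|r|^2].
\end{equation}
Let $\pi_i$ be the conditional law of $x_i$ given $\xi$, $\xi'$ and the other spins. It is proportional to $f\,m_{i,y_i}$, and $m_{i,y_i}$ is the tilt of $m_{i,y_i'}$ by $\delta_i$. Moreover $r_i(\xi)=\bbE[\bar\pi_i-\bar m_{i,y_i}\,|\,\xi]$. By Step 2 we may apply Lemma \ref{lem:site} with $m_0=m_{i,y_i'}$. Writing $B_i=B(m_{i,y'_i})$, we obtain
\begin{align*}
Q[|r_i|^2]\le\bbE|\bar\pi_i-\bar m_{i,y_i}|^2
&\le C\,\bbE|\delta_i|^2+C\,\bbE\big[(1+B_i)\,\omega_i(x)^2\big]\\
&\le C\,\bbE|\delta_i|^2+C\,\bbE\big[(1+B_i)^2\big]^{1/2}\|\omega_i\|_{L^4(Q)}^2 .
\end{align*}
Since $\xi'\sim\rho$, Lemma \ref{lem:typical} gives $\bbE[(1+B_i)^2]\le C$. Summing over $i$ and using \eqref{eq:omega} and \eqref{eq:delta},
\[
Q[|r|^2]\le C\e^2Q[|r|^2].
\]
The field $r$ is bounded, so for small $\e$ this forces $r=0$. By \eqref{eq:grad}, $Kf$ is constant. Hence $N=\|Kf\|_4=\mu[f]\le\|f\|_{4/3}=1$.
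\end{proof}

\subsection{Interpolation at fixed marginals}\label{sec:path}
Let $p_1,\dots,p_n$ be finitely supported and let $J$ be symmetric. For $t\in[0,1]$, let $\mu_t$ maximize
\begin{equation}\label{eq:bridge}
\pi\longmapsto\tfrac t2\,\pi[\scalar x{Jx}]-H(\pi\,|\,p_1\otimes\dots\otimes p_n)
\end{equation}
over all couplings $\pi$ of $p_1,\dots,p_n$. By compactness and strict concavity, $\mu_t$ exists, is unique, and is continuous in $t$. It charges every point of the product of the supports, since otherwise \eqref{eq:bridge} would have derivative $+\infty$ in the direction of the product coupling. The Lagrange conditions therefore show that $\mu_t$ has the form \eqref{eq:gen} with matrix $tJ$. Conversely, by concavity, a measure of this form with marginals $p_i$ is the maximizer.

\begin{proof}[Proof of Proposition \ref{prop:HC}]
Apply this construction to the marginals and the matrix of $\mu$. Every $\mu_t$ is normalized, and $\mu_1=\mu$. Let $N(t)$ and $\varrho(t)$ be the constants of $\mu_t$. They are norms of the operator $f\mapsto P_t[f\,|\,\xi]$ on a fixed finite dimensional space, so they are continuous in $t$ by dominated convergence.

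The set $\mathcal T=\{t\in[0,1]:N(t)=1\}$ is thus closed. It contains $0$, where $x$ and $\xi$ are independent. If $t\in\mathcal T$, then $\varrho(t)\le1/3$ by Lemma \ref{lem:LSI}. Hence $\log N(t')\le1/8$ and $\varrho(t')\le1/2$ for all $t'$ near $t$. For these $t'$, Lemma \ref{lem:LSI} gives \eqref{eq:LSI}, and Lemma \ref{lem:extremal} gives $N(t')=1$. So $\mathcal T$ is also open in $[0,1]$, and it contains $1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gen} and Theorem \ref{th:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $c_0=\e/6$. Replace $x_i$ by $(x_i-\mu[x_i])/\sqrt{2\kappa_i}$. After the linear terms are absorbed into the $\nu_i$, the measure still has the form \eqref{eq:gen}, now with $\|J\|\le2c_0$. Adding $4c_0\Id$ to $J$ and multiplying each $\nu_i$ by $e^{-2c_0|a|^2}$ does not change $\mu$. We may therefore assume that $2c_0\Id\preceq J\preceq\e\,\Id$ and that the marginals satisfy
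\[
\bar p_i=0,\qquad p_i\big[e^{2|a|^2}\big]<\infty,\qquad\|\Cov(p_i)\|_{\HS}\,e^{\ell_i}\le\tfrac12 .
\]

Restrict each $\nu_i$ to an increasing sequence of bounded sets of finite measure that exhausts $\bbR^{d_i}$, and round each restriction to a sufficiently fine grid. This gives finitely supported systems $\mu^{(k)}$ with the same matrix $J$, converging weakly to $\mu$. By dominated convergence, the means, the covariances and the quantities $p[e^{|a-\bar p|^2}]$ of their marginals converge as well. For large $k$ the system $\mu^{(k)}$ is thus a translate of a normalized system. Translation does not change $N$, so $\mu^{(k)}$ has $N=1$ by Proposition \ref{prop:HC}.

Inequality \eqref{eq:HC} with $N=1$ passes to the limit for bounded continuous $f$ and $F$, and extends to all $f$ and $F$ by density. Lemma \ref{lem:shearer} now gives the approximate Shearer inequality for $\mu$.

By Lemma \ref{lem:LSI}, the centered approximations satisfy \eqref{eq:herbst}, and by Fatou's lemma so does the limit. Since $\xi=\sqrt J\,x+Z$, this says that $\mu[e^{\scalar u{\sqrt Jx}}]\le e^{|u|^2}$ for all $u$. As $J\succeq2c_0\Id$, we get $\mu[e^{\scalar ux}]\le e^{|u|^2/(2c_0)}$. In the original variables this is \eqref{eq:subg}.
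\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $L=\log(1/v(\mu))$, and let $p$ be the law of $x_i=e_{\sigma_i}$. The absolute values in row $a$ of $\Cov(p)$ sum to $2p(a)(1-p(a))\le2e^{-L}$, so $\|\Cov(p)\|\le2e^{-L}$. The trace is at most $1$, and hence $\|\Cov(p)\|_{\HS}\le\sqrt2\,e^{-L/2}$. Also $|x_i-\bar p|^2\le2$. For $\kappa=8/L$ we get
\[
\|\Cov(p)\|_{\HS}\;p\big[e^{|a-\bar p|^2/\kappa}\big]\le\sqrt2\,e^{-L/4}\le\kappa .
\]
Every marginal is therefore $\kappa$-regular. Since $J=2\Gamma$, Theorem \ref{th:gen} applies when $\|\Gamma\|\le c_0L/16$.
\end{proof}

\section{Proof of Theorem \ref{th:opt}, Theorem \ref{th:optgen}, and Corollary \ref{cor:glass}}\label{sec:lower}
In each case we find a sum of one-site functions with variance of order $n^2$ and apply \eqref{eq:var}.

\begin{proof}[Proof of Theorem \ref{th:optgen}]
We may assume that $\bar p=0$. Put $S=\sum_ix_i$, and let $J$ be the matrix with $\scalar x{Jx}=\frac Wn|S|^2$, so that $\|J\|=W$. Let $\mu$ be the maximizer of \eqref{eq:bridge} for $t=1$ and $p_i=p$.

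By \eqref{eq:sigma} there is a probability $m\ll p$ with $\eta:=\frac W2|\bar m|^2-H(m|p)>0$. For small $s>0$ the measure $m'=(p-sm)/(1-s)$ is a probability, and $H(m'|p)=O(s^2)$. Fix $s$ with $H(m'|p)\le s\eta/2$. The mixture $\pi=s\,m^{\otimes n}+(1-s)(m')^{\otimes n}$ has all its marginals equal to $p$, and $\pi[|S|^2]\ge sn^2|\bar m|^2$. By the optimality of $\mu$ and the convexity of relative entropy,
\[
\frac W{2n}\mu[|S|^2]\ge\frac W{2n}\pi[|S|^2]-H(\pi|p^{\otimes n})\ge n\big(s\eta-H(m'|p)\big)\ge\frac{ns\eta}2 .
\]
On the other hand $\mu[S]=0$, and \eqref{eq:var} applied to the coordinates of $S$ gives $\mu[|S|^2]\le C_*(\mu)\,n\,p[|a|^2]$. Hence $C_*(\mu)\ge ns\eta/(Wp[|a|^2])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Identify the colors with the basis vectors of $\bbR^q$. Let $L=\log(1/v(p))$, and let $a$ attain the maximum in $v(p)$. If $p(a)\le1/2$, let $m$ be the point mass at $a$. Otherwise let $m$ be $p$ conditioned to avoid $a$. In both cases $H(m|p)\le L$ and $|\bar m-\bar p|\ge1/2$. So $\sigma^2(p)\ge1/(8L)$ by \eqref{eq:sigma}, and Theorem \ref{th:optgen} applies with $W=2\lambda$.
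\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glass}(2)]
As in \cite{Mou}, we compare configurations that use few colors with nearly balanced ones. Write $\mu\propto e^{2\beta U}$ with $U(\sigma)=n^{-1/2}\sum_{i<j}g_{ij}\ind_{\sigma_i=\sigma_j}$. Choose $\sigma_j\in\{1,2\}$ successively so as to maximize $\sum_{i<j}g_{ij}\ind_{\sigma_i=\sigma_j}$. This maximum has mean $\sqrt{(j-1)/2\pi}$. Hence $\bbE\max U\ge(\frac2{3\sqrt{2\pi}}-o(1))n$, and by Gaussian concentration $\max U\ge n/4$ with high probability.

Let $n_a$ be the number of sites of color $a$, and let $\mathcal A=\{\sigma:\sum_an_a^2\le2n^2/q\}$. For $\sigma\in\mathcal A$ the centered Gaussian variable $U(\sigma)$ has variance at most $n/q$. The probability that $\max_{\mathcal A}U>n/8$ is therefore at most $q^ne^{-nq/128}$, which tends to zero for $q\ge1000$. Outside these two exceptional events,
\[
\mu(\mathcal A)\le q^ne^{-\beta n/4}\longrightarrow0 .
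\]
By symmetry $\mu[n_a]=n/q$, so $\sum_a\Var(n_a)=\mu[\sum_an_a^2]-n^2/q\ge(1-o(1))n^2/q$. Since $\sum_a\sum_i\Var_i(n_a)\le n$, inequality \eqref{eq:var} gives $C_*(\mu)\ge n/(2q)$ for large $n$.
\end{proof}

\end{document}
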